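\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}
\title{On the second largest eigenvalue of distance-regular graphs and their intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the intersection number $c_2$ of a coconnected distance-regular graph is bounded by a polynomial in $b_1/(\theta_1+1)$, where $\theta_1$ is the second largest eigenvalue. This solves a problem from the survey of Van Dam, Koolen and Tanaka, and extends Neumaier's 1979 $\mu$-bound from strongly regular graphs to all diameters. We also bound the later numbers $c_i$, and deduce two conjectures of Lv and Koolen.
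\end{abstract}

\textbf{Keywords:} distance-regular graph, $\mu$-bound, local graph, Hoffman graph, eigenvalue

\textbf{AMS classification:} 05E30, 05C50

\section{Introduction}

(Terminology is collected in Section~\ref{prelim}.) In 1979, Neumaier \cite{Neumaier} proved the following $\mu$-bound.

\begin{theorem}\label{neumaier}
A coconnected distance-regular graph with diameter $2$ and integral smallest eigenvalue $-m$ satisfies $c_2\le m^3(2m-3)$.
\end{theorem}

For larger diameter, a classification due to Terwilliger and Neumaier \cite[Theorem 4.4.11]{BCN} has this consequence.

\begin{theorem}\label{bone}
A distance-regular graph with diameter at least $3$ and second largest eigenvalue $b_1-1$ satisfies $c_2\le10$.
\end{theorem}

These two bounds depend on the same quantity. For a distance-regular graph with eigenvalues $k=\theta_0>\theta_1>\dots>\theta_D$, where $D\ge2$, put
\[
b=\frac{b_1}{\theta_1+1}\qquad\text{and}\qquad B=\lceil b\rceil .
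\]
Then $b=m-1$ in Theorem~\ref{neumaier} and $b=1$ in Theorem~\ref{bone}. Unlike the smallest eigenvalue, $b$ stays fixed as the diameter grows in the classical families. For instance, it is $1$ for Hamming and Johnson graphs, and $q$ for Grassmann graphs over $\mathbb F_q$.

Problem 66 in the survey of Van Dam, Koolen and Tanaka \cite{DKT}, restated as open in \cite[Problem 5]{LK}, asks for a proof that $c_2$ is bounded by a function of $b$ for every coconnected distance-regular graph. Diameter $2$ is covered by Theorem~\ref{neumaier}, apart from conference graphs, which have $c_2=b(b+1)$. The first main theorem settles all remaining cases.

\begin{theorem}\label{main1}
There is an absolute constant $\gamma$ such that every distance-regular graph with diameter at least $3$ satisfies
\[
c_2\le (B^2+1)(B^2+B+1)+(B+1)^{\gamma}\,\frac{a_1}{k}.
\]
As $a_1<k$, the number $c_2$ is bounded by a polynomial in $b$.
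\end{theorem}

The second one deals with all distances.

\begin{theorem}\label{main2}
There is an absolute constant $\gamma$ with the following property. Let $\Gamma$ be a distance-regular graph with diameter $D\ge3$, and let $2\le i\le D$.
\begin{enumerate}
\item Either $c_i\le(B+1)^{\gamma i}$, or $\Gamma$ is geometric and $-\theta_D\le(B+1)^{15(i-1)}$.
\item If $D\ge2i-1$, then $c_i\le(B+1)^{\gamma i^2}$.
\end{enumerate}
\end{theorem}

Lv and Koolen \cite[Conjectures 3 and 4]{LK} conjectured that the parameters $\phi_i$ (for $D\ge2i+1$) and $\tau_i$ of a geometric distance-regular graph are bounded by functions of $i$ and $b$. Both conjectures follow.

\begin{corollary}\label{cor}
With $\gamma$ as in Theorem~\ref{main2}, a geometric distance-regular graph with diameter $D\ge3$ has $\tau_i\le(B+1)^{\gamma i}$ for $1\le i\le D$, and $\phi_i\le(B+1)^{\gamma(i+1)^2}$ whenever $D\ge2i+1$.
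\end{corollary}

\begin{remark}\label{rem}
\begin{enumerate}
\item The halved cubes have $b=1$, $c_2=6$ and $a_1/k\to0$, so the first term in Theorem~\ref{main1} is best possible for $B=1$. The Gosset graph has $b=1$ and $c_2=10$, so the second term cannot be omitted.

\item If the graph has an induced quadrangle, then $a_1/k<2/D$ by \cite[Corollary 5.2.2]{BCN}. In that case $c_2\le(B^2+1)(B^2+B+1)$ as soon as $D\ge2(B+1)^\gamma$.

\item The Grassmann graphs have $\tau_i=1+b+\dots+b^{i-1}$ and $c_i=\tau_i^2$. Hence the exponents in Theorem~\ref{main2} {\rm(i)} and in the bound on $\tau_i$ have the right order in $i$.

\item A recent clique theorem of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} is used only to make the bounds polynomial in $b$. With Ramsey's theorem in its place, the same proofs still solve the problem and both conjectures. For example, they give $c_2\le5m(20m^4)^{m^2}$, where $m=B+1$.
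\end{enumerate}
\end{remark}

Earlier bounds on $c_2$ in terms of $b$ needed additional algebraic hypotheses. Tan, Koolen, Cao and Park \cite{TKCP} treated thin $Q$-polynomial graphs with $D\ge5$. Koolen, Lv, Park and Yang \cite{KLPY} removed thinness for graphs with classical parameters, and Koolen, Ge, Lv and Yang \cite{KGLY} obtained a polynomial bound for such graphs when $b\ge2$ and $D\ge9$. Lv and Koolen \cite{LK} bounded $\phi_1$ when the Delsarte cliques are large. They also asked whether $-\theta_D$ is bounded in terms of $D$ and $b$, a question resolved by Hong, Hu and Lv \cite{HHL}. The bounds proved here do not depend on $D$.

The method comes from the work of Koolen, Yang and Yang \cite{KYY} on graphs with smallest eigenvalue at least $-3$, which builds on \cite{Hoffman,KKY,WN}. There, Ramsey's theorem supplies large cliques, these become the fat vertices of an associated Hoffman graph, and the fat vertices act as orthonormal vectors. We apply this to the local graphs of a distance-regular graph. Section~\ref{counting} gives a count which shows that $\mu$-graphs have bounded valency on average. Section~\ref{ineq} shows that a large $\mu$-graph must have large valency. The two facts are compared in Section~\ref{proofs}.

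\section{Definitions and preliminaries}\label{prelim}

For real symmetric matrices, $M\preceq M'$ means that $M'-M$ is positive semidefinite. The \emph{centroid} of a finite family of vectors is its average. A graph is \emph{coconnected} if its complement is connected.

\subsection{Distance-regular graphs}

Let $\Gamma$ be a finite connected graph with diameter $D$. Write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $\Gamma(x)=\Gamma_1(x)$. The graph is \emph{distance-regular} if there are numbers $c_i,a_i,b_i$ such that every $y\in\Gamma_i(x)$ has exactly $c_i$, $a_i$ and $b_i$ neighbors in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$ and $\Gamma_{i+1}(x)$, respectively. The valency is $k=b_0=c_i+a_i+b_i$. The $b_i$ are non-increasing, and the numbers $k_i=|\Gamma_i(x)|$ satisfy $k_ib_i=k_{i+1}c_{i+1}$. We refer to \cite{BCN,DKT} for the basic theory.

The \emph{local graph} $\Delta(z)$ is the subgraph induced on $\Gamma(z)$. It has $k$ vertices, each with $a_1$ neighbors and $b_1$ non-neighbors. For $x,y$ at distance $2$, the subgraph induced on $\Gamma(x)\cap\Gamma(y)$ is their \emph{$\mu$-graph}.

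From now on, $\Gamma$ is distance-regular with $D\ge3$, and $\theta=\theta_1$. Whenever $\Gamma$ is under discussion, $m$ denotes the integer $B+1\ge2$. As $\Gamma$ has an induced path on four vertices, $\theta>0$. Moving along an edge removes exactly $b_1$ vertices from the closed neighborhood, and vertices at distance $3$ have disjoint closed neighborhoods. Therefore
\begin{equation}\label{third}
k+1\le3b_1,\qquad\text{and hence}\qquad b>\tfrac13 .
\end{equation}

\subsection{The standard representation}

The \emph{standard sequence} of $\theta$ is given by $u_0=1$, $u_1=\theta/k$ and
\begin{equation}\label{rec}
c_lu_{l-1}+a_lu_l+b_lu_{l+1}=\theta u_l\qquad(0\le l\le D-1),
\end{equation}
where the term with $c_0=0$ is omitted. There are unit vectors $\hat x$, one for each vertex, with $\ip{\hat x}{\hat y}=u_{d(x,y)}$; see \cite[Proposition 4.4.1]{BCN}. In particular $|u_l|\le1$. Put $\eta=1-u_1>0$.

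\begin{lemma}\label{standard}
\begin{enumerate}
\item We have $u_1-u_2=\eta/b$, $1-u_2=(b+1)\eta/b$ and $u_2\le u_1^2<1/b^2$.
\item If $j\le D-1$ and $u_0,\dots,u_j$ are positive, then $u_0>u_1>\dots>u_{j+1}$ and $u_j-u_{j+1}\ge\eta ku_j/b_j$.
\item Let $A$ be the adjacency matrix of $\Delta(z)$. The vectors $\bp_w=\hat w-u_1\hat z$, $w\in\Gamma(z)$, are orthogonal to $\hat z$, and their Gram matrix $P$ satisfies $P\preceq\frac{\eta}{b}(mI+A)$. In particular, $\Delta(z)$ has smallest eigenvalue at least $-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{rec} can be written as
\[
b_l(u_l-u_{l+1})=c_l(u_{l-1}-u_l)+\eta ku_l .
\]
This gives (ii) by induction. For $l=1$ it reads $b_1(u_1-u_2)=\eta(1+\theta)$, which gives the two equalities in (i). Moreover, $ku_1^2=1+a_1u_1+b_1u_2\ge ku_2$ and $0<u_1<(\theta+1)/b_1$. Finally, (iii) follows from
\[
P=(1-u_2)I+(u_1-u_2)A-(u_1^2-u_2)J
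\]
and (i), where $J$ is the all-ones matrix.
\end{proof}

The last assertion of (iii) is Terwilliger's local eigenvalue bound \cite[Theorem 4.4.3]{BCN}.

\subsection{Geometric distance-regular graphs}

A clique with $1-k/\theta_D$ vertices is a \emph{Delsarte clique}. The graph $\Gamma$ is \emph{geometric} if it has a set of Delsarte cliques, called \emph{lines}, such that each edge is in exactly one line. In that case each vertex is on $r=-\theta_D$ lines, each line has $s+1$ vertices, and $k=rs$.

A vertex at distance $l$ from a line is at distance $l$ from exactly $\phi_l$ of its vertices. If $d(x,y)=l$, then exactly $\tau_l$ lines through $x$ are at distance $l-1$ from $y$. These positive integers depend only on $l$, and by \cite[Lemma 4.1]{KB},
\begin{equation}\label{geom}
c_l=\tau_l\phi_{l-1}\quad(1\le l\le D),\qquad b_l=(r-\tau_l)(s+1-\phi_l)\quad(1\le l\le D-1).
\end{equation}
As observed in \cite{LK},
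\begin{equation}\label{tausum}
\tau_j+\tau_{j+1}\le r\qquad\text{if }2j+1\le D,
\end{equation}
because a line through an inner vertex $z$ of a geodesic cannot be closer than $z$ to both ends.

Geometric graphs will be recognized by the next two results.

\begin{theorem}[{\cite[Result 2.1]{Metsch}, see also \cite[Proposition 5.1]{KB}}]\label{metsch}
Let $t$ be a positive integer such that
\[
a_1>(2t-1)(c_2-1)-1\quad\text{and}\quad k<(t+1)(a_1+1)-\tfrac12t(t+1)(c_2-1).
\]
Then $\Gamma$ has a set of cliques such that each edge is in exactly one of them and each vertex is in at most $t$ of them.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.3]{KB}}]\label{kb}
Let $r\ge2$ be an integer with $-r\le\theta_D<1-r$. If $a_1>r^2c_2$, then $\Gamma$ is geometric and $\theta_D=-r$.
\end{theorem}

\subsection{Large cliques}

For an integer $m\ge2$, let $R(m)$ be the least integer such that every graph with at least $R(m)$ vertices and smallest eigenvalue at least $-m$ has a clique of size $20m^4$ or an independent set of size $m^2+1$. Put
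\[
S(m)=2R(m)+2m^3 .
\]
The Erd\H{o}s--Szekeres bound for Ramsey numbers gives $R(m)\le(20m^4)^{m^2}$.

Jin, Milojevi\'c, Tomon and Zhang showed that a graph with average valency $d$ and smallest eigenvalue at least $-d^{\delta}$ has a clique of size $d^{1-O(\delta)}$. We need this for a single small $\delta$.

\begin{theorem}[\cite{JMTZ}]\label{jmtz}
There are absolute constants $\delta,d_0>0$ such that every graph with average valency $d\ge d_0$ and smallest eigenvalue at least $-d^{\delta}$ has a clique with at least $\sqrt d$ vertices.
\end{theorem}

\begin{corollary}\label{poly}
There is an absolute constant $\gamma_0$ such that $S(m)\le m^{\gamma_0}$ for all $m\ge2$.
\end{corollary}

\begin{proof}
By Tur\'an's theorem, a graph on $n$ vertices without an independent set of size $m^2+1$ has average valency at least $n/m^2-1$. Hence $R(m)\le m^2\lceil1+\max\{d_0,m^{1/\delta},400m^8\}\rceil$.
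\end{proof}

\section{A counting result}\label{counting}

In this section, $m\ge2$ is an integer and $H$ is any graph with smallest eigenvalue at least $-m$. Our aim is to bound the number of induced paths of length two in $H$.

Let $A$ be the adjacency matrix of $H$, and choose vectors $\bv_x$, $x\in V(H)$, with Gram matrix $mI+A$. The centroid of any $p$ of them has squared norm at most $1+(m-1)/p$. Put
\[
h=2m^2,\qquad q=20m^4,\qquad\varepsilon=\frac hq=\frac1{10m^2}.
\]
For a clique $C$ with exactly $q$ vertices, let $Q(C)$ be the set of vertices with more than $q-h$ neighbors in $C$. Note that $C\subseteq Q(C)$. We call the sets $Q(C)$ \emph{quasi-cliques}. They correspond to the fat vertices of the associated Hoffman graph of \cite{KKY,KYY}. The first lemma represents them by almost orthonormal vectors.

\begin{lemma}\label{fat}
One can assign a vector $\bff_Q$ to each quasi-clique $Q$ so that
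\[
\|\bff_Q\|^2\le1+\varepsilon,\qquad\ip{\bv_x}{\bff_Q}\ge1-\varepsilon\ \ (x\in Q),\qquad\ip{\bff_Q}{\bff_{Q'}}\le4\varepsilon\ \ (Q\ne Q').
\]
\end{lemma}

\begin{proof}
Let $C$ be a $q$-clique. Suppose that $x\notin C$ has $h$ neighbors and $h$ non-neighbors in $C$. The sum of the vectors of the former minus the sum of the vectors of the latter has squared norm $2h(m-1)$, and has inner product $h$ with $\bv_x$. Then $h^2\le2hm(m-1)$, which is false. So every vertex outside $Q(C)$ has fewer than $h$ neighbors in $C$. The centroid $\bff_C$ of the vectors of $C$ therefore satisfies $\|\bff_C\|^2\le1+\varepsilon$ and
\begin{equation}\label{gap}
\ip{\bv_x}{\bff_C}\in
\begin{cases}
[1-\varepsilon,1+\varepsilon]&\text{if }x\in Q(C),\\
[0,\varepsilon]&\text{otherwise.}
\end{cases}
\end{equation}

Let $C'$ be another $q$-clique, and put $X=C\cap Q(C')$ and $Y=C'\setminus Q(C)$. These sets are disjoint. Each vertex of $X$ has fewer than $h$ non-neighbors in $Y$, and each vertex of $Y$ has fewer than $h$ neighbors in $X$. Hence $|X||Y|\le h(|X|+|Y|)$, so $|X|\le2h$ or $|Y|\le2h$.

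If $|X|\le2h$, then averaging $\ip{\bv_x}{\bff_{C'}}$ over $x\in C$ gives
\[
\ip{\bff_C}{\bff_{C'}}\le2\varepsilon(1+\varepsilon)+\varepsilon\le4\varepsilon .
\]
If $|Y|\le2h$, then averaging over $C'$ gives $\ip{\bff_C}{\bff_{C'}}\ge(1-2\varepsilon)(1-\varepsilon)\ge1-3\varepsilon$. Thus $\|\bff_C-\bff_{C'}\|^2\le8\varepsilon$, and for every vertex $x$,
\[
\ip{\bv_x}{\bff_C-\bff_{C'}}^2\le8\varepsilon m<(1-2\varepsilon)^2 .
\]
By \eqref{gap}, this forces $Q(C)=Q(C')$. It now suffices to choose, for each $Q$, one clique $C$ with $Q=Q(C)$, and to put $\bff_Q=\bff_C$.
\end{proof}

An edge of $H$ is \emph{loose} if no quasi-clique contains both its ends. Properties like the following are familiar from \cite{KKY,KGYY,YK}. We include the proof because the size of $q$ matters here.

\begin{lemma}\label{quasi}
\begin{enumerate}
\item Each vertex lies in at most $m$ quasi-cliques.
\item Two distinct quasi-cliques share at most $m-1$ vertices.
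\item A vertex of a quasi-clique $Q$ is non-adjacent to fewer than $m^2$ other vertices of $Q$.
\item Each vertex is on fewer than $R(m)$ loose edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x$ lies in distinct quasi-cliques $Q_0,\dots,Q_m$, then
\begin{align*}
\Big\|\bv_x-\sum_{i=0}^m\bff_{Q_i}\Big\|^2&\le m-2(m+1)(1-\varepsilon)+(m+1)(1+\varepsilon)+4\varepsilon m(m+1)\\
&=\varepsilon(m+1)(4m+3)-1<0 .
\end{align*}

(ii) If $\bg$ is the centroid of the vectors of $m$ vertices in $Q\cap Q'$, then
\[
\|\bg-\bff_Q-\bff_{Q'}\|^2\le2-\tfrac1m-4(1-\varepsilon)+2(1+\varepsilon)+8\varepsilon=14\varepsilon-\tfrac1m<0 .
\]

(iii) Let $x\in Q$, and suppose that $\bg$ is the centroid of the vectors of $m^2$ other vertices of $Q$, none adjacent to $x$. Then $\|\bff_Q-\bg\|^2\le(m-1)/m^2+3\varepsilon$ and $\ip{\bv_x}{\bff_Q-\bg}\ge1-\varepsilon$. The Cauchy--Schwarz inequality gives $1-2\varepsilon\le1-\frac1m+3\varepsilon m$. This says $10m\le3m+2$, which is false.

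(iv) Let $W$ be the set of vertices joined to $x$ by a loose edge. It contains no independent set of size $m^2+1$, as $K_{1,m^2+1}$ has an eigenvalue below $-m$. It contains no $q$-clique $C$, as $Q(C)$ would contain $C\cup\{x\}$. Hence $|W|<R(m)$.
\end{proof}

We come to the counting result. Its term $m^2(m-1)$ arises in the same way as in the bound for sesqui-regular graphs in \cite{KGYY,YK}.

\begin{proposition}\label{paths}
Suppose that $H$ is $d$-regular with $n$ vertices.
\begin{enumerate}
\item For each vertex $x$, the number of paths $x\sim w\sim y$ with $y\ne x$ and $y\not\sim x$ is at most
\[
m^2(m-1)(n-1-d)+(2R(m)+m^3)\,d .
\]
\item $(dI-A)(mI+A)\preceq2S(m)\,n\,I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use Lemma~\ref{quasi}. At most $2R(m)d$ of the paths contain a loose edge. At most $m^3$ non-neighbors of $x$ share a quasi-clique with $x$, and at most $m^3d$ paths end in one of them. In every other path, $w\in Q\cap Q'$ for distinct quasi-cliques $Q\ni x$ and $Q'\ni y$. For each of the $n-1-d$ choices of $y$, this leaves at most $m^2(m-1)$ choices of $w$.

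(ii) The symmetric matrix $M=dmI+(d-m)A-A^2$ has zero row sums and non-negative diagonal. If $x\sim y$, then $M_{xy}\ge1-m$. If $x$ and $y$ are distinct and non-adjacent, then $-M_{xy}$ is their number of common neighbors. By (i), the absolute values of the negative entries in a row add up to at most
\[
(m-1)d+m^3(n-1-d)+(2R(m)+m^3)d\le S(m)n .
\]
So the absolute values of all entries in a row add up to at most $2S(m)n$, and this bounds the eigenvalues of $M$.
\end{proof}

\section{Inequalities from the second largest eigenvalue}\label{ineq}

We return to $\Gamma$. By Lemma~\ref{standard} (iii), Section~\ref{counting} applies to its local graphs, with $m=B+1$, $n=k$ and $d=a_1$.

\subsection{The valency of a $\mu$-graph}

The next proof is a centroid computation in the spirit of \cite[Section 4.4]{BCN}.

\begin{proposition}\label{mu}
If some $\mu$-graph of $\Gamma$ has average valency $\alpha$, then
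\[
c_2\le(b^2+1)\Big(1+\frac{\alpha}{b+1}\Big).
\]
\end{proposition}

\begin{proof}
Let the $\mu$-graph be that of $x$ and $y$, and let $\bg$ be the centroid of the vectors $\hat z$ with $z\in\Gamma(x)\cap\Gamma(y)$. By Lemma~\ref{standard} (i),
\[
\|\bg\|^2=\frac{1+\alpha u_1+(c_2-1-\alpha)u_2}{c_2}=u_2+\frac{1-u_2}{c_2}\Big(1+\frac{\alpha}{b+1}\Big).
\]
We have $\ip{\bg}{\hat x+\hat y}=2u_1>0$ and $\|\hat x+\hat y\|^2=2(1+u_2)$. Hence $u_2>-1$ and $\|\bg\|^2\ge2u_1^2/(1+u_2)$. Lemma~\ref{standard} (i) also gives $u_1=(1+bu_2)/(b+1)$, and substituting this yields
\[
\frac{2u_1^2}{1+u_2}-u_2=\frac{1-u_2}{(b+1)^2}\Big(2-(b-1)^2\frac{u_2}{1+u_2}\Big).
\]
Since $-1<u_2<1/b^2$, we have $u_2/(1+u_2)<1/(b^2+1)$. Dividing by $1-u_2>0$, we conclude that
\[
\frac1{c_2}\Big(1+\frac{\alpha}{b+1}\Big)\ge\frac1{(b+1)^2}\Big(2-\frac{(b-1)^2}{b^2+1}\Big)=\frac1{b^2+1}.\qedhere
\]
\end{proof}

\subsection{Vertices at larger distance}

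A distant vertex defines a function on a local graph, and this function is controlled by the matrix $mI+A$.

\begin{lemma}\label{function}
Let $d(y,z)=l\ge1$, and let $A$ be the adjacency matrix of $\Delta(z)$. Define a column vector $f=f_{y,z}$ indexed by $\Gamma(z)$ by
\[
f(w)=\frac{u_{d(w,y)}-u_1u_l}{\eta}.
\]
Then $ff^T\preceq6l^2(mI+A)$.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{standard} (iii), $\eta f(w)=\ip{\bp_w}{\hat y-\hat z}$. By the Cauchy--Schwarz inequality, $\eta^2ff^T\preceq\|\hat y-\hat z\|^2P$. The vectors of adjacent vertices are at distance $\sqrt{2\eta}$, so $\|\hat y-\hat z\|^2\le2\eta l^2$. Thus $ff^T\preceq(2l^2/b)(mI+A)$, and $b>1/3$ by \eqref{third}.
\end{proof}

\begin{proposition}\label{ci}
Let $1\le j\le D-1$. If $u_0,\dots,u_j$ are positive, then
\[
c_{j+1}\le\frac{72(j+1)^4S(m)}{u_j^4}.
\]
\end{proposition}

\begin{proof}
Fix a vertex $y$. For $z\in\Gamma_j(y)$, let $e_z$ be the number of edges of $\Delta(z)$ between $\Gamma_j(y)$ and $\Gamma_{j+1}(y)$. Let $f=f_{y,z}$, and let $L=a_1I-A$ be the Laplacian matrix of $\Delta(z)$. By Lemma~\ref{function} and Proposition~\ref{paths} (ii),
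\[
(L^{1/2}f)(L^{1/2}f)^T\preceq6j^2L(mI+A)\preceq12j^2S(m)k\,I .
\]
So $f^TLf\le12j^2S(m)k$. Now $f^TLf$ is the sum of $(f(w)-f(w'))^2$ over the edges $ww'$ of $\Delta(z)$. By Lemma~\ref{standard} (ii), each edge counted by $e_z$ contributes at least $(ku_j/b_j)^2$. As $b_j\le k$, we obtain
\[
e_z\le12j^2S(m)\,b_j/u_j^2 .
\]

For $x\in\Gamma_{j+1}(y)$, let $\alpha_x$ be the average valency of the graph induced on $C_x=\Gamma(x)\cap\Gamma_j(y)$. Count the ordered triangles $(x,z,z')$ with $x\in\Gamma_{j+1}(y)$ and $z,z'\in\Gamma_j(y)$. This gives $c_{j+1}\sum_x\alpha_x=\sum_ze_z$. Since $k_{j+1}c_{j+1}=k_jb_j$, some $x$ has
\[
\alpha_x\le12j^2S(m)/u_j^2 .
\]

On $C_x$, the function $f_{y,x}$ has the value $(u_j-u_1u_{j+1})/\eta$. This is at least $u_j$, because $u_1>0$ and $u_{j+1}<u_j$. Evaluating the inequality of Lemma~\ref{function} for $f_{y,x}$ at the characteristic vector of $C_x$ gives
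\[
(c_{j+1}u_j)^2\le6(j+1)^2c_{j+1}(m+\alpha_x).
\]
The result follows, as $m+\alpha_x\le12(j+1)^2S(m)/u_j^2$.
\end{proof}

\subsection{Lower bounds for the standard sequence}

To apply Proposition~\ref{ci}, we must keep $u_j$ away from zero. We do this first when $a_1/k$ is small, and then for geometric graphs.

\begin{lemma}\label{sparse}
Let $1\le j\le D$. If $k\ge m^{15j}(a_1+m)$, then $u_l\ge(8m)^{-l}$ for $0\le l\le j$.
\end{lemma}

\begin{proof}
Put $\rho=1/(8m)$. Since $6j^2\le8^j$ and $8\le m^3$, the hypothesis gives $6j^2(a_1+m)\le k\rho^{3j}$. It also gives $k\ge12m$, so by \eqref{third},
\[
\theta=\frac{b_1}{b}-1\ge\frac{k}{3m}-1\ge2\rho k .
\]
In particular $u_1\ge\rho$.

Let $1\le l<j$, and assume that the claim holds up to $l$. Take $y,z$ at distance $l$. By Lemma~\ref{standard} (ii), $f_{y,z}(w)\ge u_l$ for the $a_l+c_l$ neighbors $w$ of $z$ with $d(w,y)\le l$. By Lemma~\ref{function}, $\|f_{y,z}\|^2\le6l^2(a_1+m)$. Hence
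\[
a_l+c_l\le k\rho^{3j-2l}\le k\rho^{l+1}.
\]
Now \eqref{rec} gives $b_lu_{l+1}\ge\theta u_l-(a_l+c_l)\ge k\rho^{l+1}$, and so $u_{l+1}\ge\rho^{l+1}$.
\end{proof}

\begin{lemma}\label{geometric}
Suppose that $\Gamma$ is geometric with $\theta_D=-r$. Let $j\ge2$ and $D\ge2j+1$. If $c_{j+1}>6r^2c_j$, then $u_l\ge(2r)^{-l}$ for $0\le l\le j$.
\end{lemma}

\begin{proof}
From $c_{j+1}\le k=rs$ we get $s>6rc_j$. From \eqref{geom} we get $\phi_j>r\phi_{j-1}$.

We first show that $\tau_j>\tau_{j-1}$. Take a line $\ell$ and a vertex $y$ at distance $j$ from it. Each of the $\phi_j$ vertices of $\ell$ nearest to $y$ is at distance $j-1$ from a neighbor of $y$. As $y$ is on $r$ lines, there are a line $\ell'$ through $y$ and a set $Z\subseteq\ell$ with $|Z|>\phi_{j-1}$, such that each vertex of $Z$ is at distance $j-1$ from some vertex of $\ell'$. Note that all vertices of $\ell'$ are at distance at least $j-1$ from $\ell$.

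Choose $y_1\in\ell'$ at distance $j-1$ from $\ell$. Since $|Z|>\phi_{j-1}$, some $z\in Z$ has $d(y_1,z)=j$. Choose $y_2\in\ell'$ with $d(y_2,z)=j-1$. There are $\tau_{j-1}$ lines through $z$ at distance $j-2$ from $y_2$, and $\ell$ is not among them. As $y_1\sim y_2$, all these lines are at distance $j-1$ from $y_1$, and so is $\ell$. Thus $\tau_j\ge\tau_{j-1}+1$.

Next, let $U$ be a ball of radius $j$ and let $U'$ be its complement. There are $e=k_jb_j=k_{j+1}c_{j+1}$ edges between them. The second smallest Laplacian eigenvalue of $\Gamma$ is $k-\theta$. Testing it on the vector which is $1/|U|$ on $U$ and $-1/|U'|$ on $U'$, and then using \eqref{geom} and \eqref{tausum}, we find
\[
k-\theta\le\frac e{|U|}+\frac e{|U'|}\le b_j+c_{j+1}\le(r-\tau_j)(s+1).
\]
For $0\le l\le j-1$, it follows that
\[
b_l\ge b_{j-1}\ge(r-\tau_j+1)(s+1-\phi_{j-1})\ge k-\theta+s-rc_j ,
\]
and therefore $\theta-a_l\ge s-rc_j$.

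We now prove $u_{l+1}\ge u_l/(2r)>0$ for $0\le l\le j-1$ by induction. We have $c_lu_{l-1}\le2rc_ju_l$: this is trivial for $l=0$, and otherwise follows from the induction hypothesis and $c_l\le c_j$. So \eqref{rec} gives
\[
b_lu_{l+1}=(\theta-a_l)u_l-c_lu_{l-1}\ge(s-3rc_j)u_l\ge\tfrac12su_l .
\]
As $b_l\le rs$, the claim follows.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main1}]
Fix a vertex $x$. For $y\in\Gamma_2(x)$, let $\alpha_y$ be the average valency of the $\mu$-graph of $x$ and $y$. Count the triples $(y,z,w)$ in which $y\in\Gamma_2(x)$ and $z,w$ are adjacent common neighbors of $x$ and $y$. There are $c_2\sum_y\alpha_y$ of them. For fixed $z\in\Gamma(x)$, they correspond to the paths $x\sim w\sim y$ in $\Delta(z)$ with $y\ne x$ and $y\not\sim x$. By Proposition~\ref{paths} (i),
\[
c_2\sum_y\alpha_y\le k\big(m^2(m-1)b_1+S(m)a_1\big).
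\]
Since $k_2c_2=kb_1$, some $y$ has $\alpha_y\le m^2(m-1)+S(m)a_1/b_1$.

The function $(\xi^2+1)/(\xi+1)$ is convex on $[0,B]$ and equals $1$ at $0$. Its maximum on this interval is therefore $(B^2+1)/m$, which is at most $B$. Proposition~\ref{mu} now gives
\begin{equation}\label{final}
c_2\le(B^2+1)\Big(1+\frac{\alpha_y}{m}\Big)\le(B^2+1)(B^2+B+1)+B\,S(m)\frac{a_1}{b_1}.
\end{equation}
By \eqref{third} and Corollary~\ref{poly}, the last term is at most $m^{\gamma_0+3}a_1/k$.
\end{proof}

The explicit bound in Remark~\ref{rem} (iv) follows from \eqref{final}, since $a_1<2b_1$ by \eqref{third} and $R(m)\le(20m^4)^{m^2}$.

\begin{proof}[Proof of Theorem~\ref{main2}]
All constants implied by the $O$-notation below are absolute. Put $j=i-1$ and $t=m^{15j}$. By Corollary~\ref{poly} and Theorem~\ref{main1}, both $S(m)$ and $c_2$ are at most $m^{O(1)}$.

(i) If $k\ge t(a_1+m)$, then Lemma~\ref{sparse} and Proposition~\ref{ci} give
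\[
c_i\le72i^4S(m)(8m)^{4j}\le m^{O(i)} .
\]
So assume that $k<t(a_1+m)$. If $a_1\le t^2c_2$, then $c_i\le k<t(t^2c_2+m)\le m^{O(i)}$.

It remains to consider $a_1>t^2c_2$. Then the first condition of Theorem~\ref{metsch} holds. So does the second, because
\[
(t+1)(a_1+1)-\tfrac12t(t+1)(c_2-1)>ta_1+t^2\ge t(a_1+m)>k .
\]
Let $N$ be the vertex--clique incidence matrix of the resulting set of cliques. The adjacency matrix of $\Gamma$ is $NN^T$ minus a diagonal matrix with entries at most $t$, so $\theta_D\ge-t$. As $\Gamma$ is connected and not complete, $r=\lceil-\theta_D\rceil$ satisfies $2\le r\le t$. By Theorem~\ref{kb}, $\Gamma$ is geometric.

(ii) We use induction on $i$. The case $i=2$ is Theorem~\ref{main1}. Let $i\ge3$ and $D\ge2i-1=2j+1$. By (i), we may assume that $\Gamma$ is geometric with $r=-\theta_D\le t$. If $c_i>6r^2c_j$, then Lemma~\ref{geometric} and Proposition~\ref{ci} give
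\[
c_i\le72i^4S(m)(2t)^{4j}\le m^{O(i^2)} .
\]
Otherwise, the induction hypothesis gives
\[
c_i\le6t^2c_j\le m^{3+30j+\gamma j^2}\le m^{\gamma i^2},
\]
provided that $\gamma\ge15$. Hence one sufficiently large $\gamma$ works for all $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $\tau_1=\phi_0=1$. By \eqref{geom}, $\tau_i\le\min\{c_i,-\theta_D\}$ and $\phi_i\le c_{i+1}$. Now apply the two parts of Theorem~\ref{main2}, where $\gamma\ge15$.
\end{proof}

\begin{remark}
Since $\sum_lk_lu_l=0$, the hypothesis of Lemma~\ref{sparse} fails for $j=D$. The proof of Theorem~\ref{main2} {\rm(i)} then shows that $-\theta_D\le(B+1)^{O(D)}$. This concerns the question treated in \cite{HHL}, and no priority is claimed for it.
\end{remark}

We have not determined the best exponents, and close with a conjecture and a problem about them. The conjecture holds for diameter $2$ by Theorem~\ref{neumaier}, and for graphs with $a_1/k\le(B+1)^{4-\gamma}$ by Theorem~\ref{main1}.

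\begin{conjecture}
There is an absolute constant $K$ such that $c_2\le K(b+1)^4$ for every coconnected distance-regular graph.
\end{conjecture}

The problem is to decide whether the exponent $\gamma i^2$ in Theorem~\ref{main2} (ii) can be replaced by one that is linear in $i$.

\begin{thebibliography}{99}

\bibitem{BCN} A.E. Brouwer, A.M. Cohen, A. Neumaier, \emph{Distance-Regular Graphs}, Springer-Verlag, Berlin, 1989.

\bibitem{DKT} E.R. van Dam, J.H. Koolen, H. Tanaka, Distance-regular graphs, \emph{Electron. J. Combin.}, Dynamic Survey DS22, 2016.

\bibitem{Hoffman} A.J. Hoffman, On graphs whose least eigenvalue exceeds $-1-\sqrt2$, \emph{Linear Algebra Appl.}, 16:153--165, 1977.

\bibitem{HHL} Z.-M. Hong, F.-T. Hu, C. Lv, Resolving a problem of Lv and Koolen on the smallest eigenvalue of distance-regular graphs, arXiv:2610.37010.

\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon, S. Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv:2509.03490.

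\bibitem{KKY} H.K. Kim, J.H. Koolen, J.Y. Yang, A structure theory for graphs with fixed smallest eigenvalue, \emph{Linear Algebra Appl.}, 504:1--13, 2016.

\bibitem{KB} J.H. Koolen, S. Bang, On distance-regular graphs with smallest eigenvalue at least $-m$, \emph{J. Combin. Theory Ser. B}, 100:573--584, 2010.

\bibitem{KGLY} J.H. Koolen, H.-J. Ge, C. Lv, Q. Yang, A Bose--Laskar--Hoffman theory for $\mu$-bounded graphs with fixed smallest eigenvalue, \emph{European J. Combin.}, 136:104378, 2026.

\bibitem{KGYY} J.H. Koolen, B. Gebremichel, J.Y. Yang, Q. Yang, Sesqui-regular graphs with fixed smallest eigenvalue, arXiv preprint.

\bibitem{KLPY} J.H. Koolen, C. Lv, J. Park, Q. Yang, Bounding the intersection number $c_2$ of a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$ in terms of $b$, \emph{Discrete Math.}, 2025.

\bibitem{KYY} J.H. Koolen, J.Y. Yang, Q. Yang, On graphs with smallest eigenvalue at least $-3$ and their lattices, \emph{Adv. Math.}, 338:847--864, 2018.

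\bibitem{LK} C. Lv, J.H. Koolen, On the characterization of geometric distance-regular graphs, arXiv:2601.10330.

\bibitem{Metsch} K. Metsch, On a characterization of bilinear forms graphs, \emph{European J. Combin.}, 20:293--306, 1999.

\bibitem{Neumaier} A. Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, \emph{Arch. Math. (Basel)}, 33:392--400, 1979.

\bibitem{TKCP} Y.-Y. Tan, J.H. Koolen, M.-Y. Cao, J. Park, Thin $Q$-polynomial distance-regular graphs have bounded $c_2$, \emph{Graphs Combin.}, 38:175, 2022.

\bibitem{WN} R. Woo, A. Neumaier, On graphs whose smallest eigenvalue is at least $-1-\sqrt2$, \emph{Linear Algebra Appl.}, 226--228:577--591, 1995.

\bibitem{YK} Q. Yang, J.H. Koolen, A structure theory for regular graphs with fixed smallest eigenvalue, \emph{Linear Algebra Appl.}, 722:114--124, 2025.

\end{thebibliography}
\end{document}
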